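\documentclass[a4paper,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ba}{\mathbf a}
\newcommand{\LL}{\mathfrak L}

\begin{document}

\title[Aharonov-Bohm eigenvalues and minimal partitions]
{Aharonov-Bohm eigenvalues and spectral minimal partitions: a converse to Courant's bound, additive in the number of poles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider planar Schr\"odinger operators with $h\geq2$ Aharonov-Bohm poles of circulation $1/2$, under Neumann or Dirichlet conditions. We prove that, for $k\geq2$, the minimal $k$-partition energy never exceeds the magnetic eigenvalue of index $4k-5+\lfloor h/2\rfloor$, whatever the domain, the electric potential, the weight and the position of the poles. This yields a diamagnetic inequality for higher eigenvalues with no multiplicative constant. The result follows from an estimate of the eigenvalue counting function by the number of disjoint binding cells of elementary topology, plus a topological term which is optimal. On closed surfaces, the same estimate extends to all energies the bound on small eigenvalues of Otal-Rosas and Ballmann-Matthiesen-Mondal.
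\end{abstract}

\maketitle

\section{Introduction}

We compare the spectrum of a Schr\"odinger operator having several Aharonov-Bohm poles with the energies of spectral minimal partitions. Given a set $\ba=\{a_1,\dots,a_h\}$ of $h\geq 2$ distinct points of $\R^2$, let
\begin{equation*}
A_\ba(x)=\frac12\sum_{j=1}^h\frac{(x-a_j)^\perp}{|x-a_j|^2},\qquad (x_1,x_2)^\perp=(-x_2,x_1).
\end{equation*}
Let $\Omega\subset\R^2$ be a nonempty bounded open set, and let
\begin{equation}\label{eq:Vp}
V,p\in L^\infty(\Omega,\R),\qquad \mathop{\rm ess\,inf}\nolimits_\Omega p>0 .
\end{equation}
We study the problem
\begin{equation}\label{eq:P}
(i\nabla+A_\ba)^2u+Vu=\lambda p u\quad\text{in }\Omega,
\end{equation}
with either Dirichlet or magnetic Neumann boundary conditions. In the Dirichlet case we put $X=\Omega$. In the Neumann case we assume that $\Omega$ is Lipschitz and put $X=\overline\Omega$. The eigenvalues $\lambda_1^\ba\leq\lambda_2^\ba\leq\dots$ are the min-max values of
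\begin{equation*}
\frac{\int_\Omega\big(|(i\nabla+A_\ba)u|^2+V|u|^2\big)\,dx}{\int_\Omega p|u|^2\,dx}
\end{equation*}
over Lipschitz functions $u:X\to\mathbb C$ with compact support in $X\setminus\ba$. We write $\lambda_1\leq\lambda_2\leq\dots$ for the eigenvalues of the problem without poles. The poles may lie in $\Omega$, in its holes, or outside. Distant poles do not affect the spectrum, so the assumption $h\geq2$ does not exclude the case of a single pole.

A \emph{cell} is a nonempty, connected, relatively open subset $U$ of $X$. Its energy is
\begin{equation*}
\lambda(U)=\inf_v\frac{\int_\Omega(|\nabla v|^2+Vv^2)\,dx}{\int_\Omega pv^2\,dx},
\end{equation*}
where $v:X\to\R$ is Lipschitz, nonzero and compactly supported in $U$. A cell is \emph{even} if it avoids $\ba$ and, for every closed curve in it, the sum of the winding numbers around the poles is even. The minimal $k$-partition energy is
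\begin{equation*}
\LL_k=\inf\Big\{\max_{1\leq j\leq k}\lambda(U_j):\ U_1,\dots,U_k\text{ pairwise disjoint cells}\Big\},
\end{equation*}
and $\LL_k^\ba\geq\LL_k$ is the same infimum over even cells.

Half-integer circulations are tied to these quantities because the eigenfunctions of \eqref{eq:P} can be chosen real on a double covering, and so have nodal domains, which are even cells; see \cite{HHOO}. Courant's argument gives $\lambda_k\leq\LL_k$ and $\lambda_k^\ba\leq\LL_k^\ba$. For the Dirichlet Laplacian, equality in the first inequality was characterized in \cite{HHOT}. It was shown in \cite{BHH,NT,HH} that a minimal partition is nodal for an Aharonov-Bohm operator with poles at its odd junctions. This prompted the study of the eigenvalues as functions of the poles; see \cite{BNNT} for the Dirichlet problem, and \cite{FRS} for a pole approaching a Neumann boundary. Recently, the minimal $3$-partition of the disk was identified in \cite{Sun}, and the hexagonal asymptotics of $\LL_k$ for the Laplacian were established in \cite{Zhang}.

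These results involve special positions of the poles or special operators. We ask what the spectrum says about partitions for an \emph{arbitrary} configuration. Eigenfunctions alone cannot provide upper bounds for $\LL_k$, since eigenfunctions of arbitrarily high index may have only two nodal domains \cite{Lewy}. The higher-order Cheeger inequalities of \cite{LOT,Miclo} do bound partition energies by eigenvalues, but with a multiplicative constant depending on $k$ or on the genus. Such bounds give no information at zero energy, for example on a Morse index. Our first result has no multiplicative constant, and the poles enter only through an additive shift of the index.

\begin{theorem}\label{t:main}
Under assumption \eqref{eq:Vp}, for either boundary condition, every set $\ba$ of $h\geq2$ poles and every $k\geq2$,
\begin{equation*}
\lambda_k^\ba\leq \LL_k^\ba\leq\lambda^\ba_{4k-5+\lfloor h/2\rfloor}.
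\end{equation*}
\end{theorem}

The diamagnetic inequality $\lambda_1\leq\lambda_1^\ba$ does not extend to higher eigenvalues. For instance, on the unit disk with Dirichlet conditions and one pole at the center, the second eigenvalue drops from $j_{1,1}^2$ to $\pi^2$. The substitutes obtained from semigroup domination involve a change of the energy level; see \cite{Frank}. Since $\lambda_k\leq\LL_k\leq\LL_k^\ba$, Theorem \ref{t:main} shows that a change of the index is enough.

\begin{corollary}\label{c:dia}
Under the assumptions of Theorem \ref{t:main}, $\lambda_k\leq\LL_k\leq\lambda^\ba_{4k-5+\lfloor h/2\rfloor}$.
\end{corollary}

Theorem \ref{t:main} follows from a more precise statement, in which only cells of the simplest topology are counted. A cell $U$ avoiding the poles is \emph{elementary} if the image of $\pi_1(U)$ in $\pi_1(\R^2\setminus\ba)$ is trivial or cyclic. For $\Lambda\in\R$, let $N(\Lambda)=\#\{j:\lambda_j^\ba<\Lambda\}$. Let $\nu(\Lambda)$ be the largest number of pairwise disjoint, even, elementary cells which are \emph{binding}, that is, have energy smaller than $\Lambda$.

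\begin{theorem}\label{t:count}
Under assumption \eqref{eq:Vp}, for either boundary condition, every set $\ba$ of $h\geq2$ poles and every $\Lambda\in\R$,
\begin{equation*}
\nu(\Lambda)\leq N(\Lambda)\leq\max\{4\nu(\Lambda)-1,\,0\}+\lfloor h/2\rfloor-1 .
\end{equation*}
\end{theorem}

The additive term is optimal, and the coefficient $4$ cannot be replaced by a number smaller than $9/4$, as the next result shows.

\begin{proposition}\label{p:sharp}
Let $h\geq2$ and $j\geq0$ be integers with $j\geq1$ or $h\geq4$. There is a Dirichlet problem \eqref{eq:P} with $h$ poles and $V=0$ such that, for some $\Lambda$,
\begin{equation*}
\nu(\Lambda)\leq4j\quad\text{and}\quad N(\Lambda)\geq9j+\lfloor h/2\rfloor-1 .
\end{equation*}
\end{proposition}

The method also applies in the presence of handles. Let $\Sigma$ be a closed, connected, oriented Riemannian surface of genus $g$, and let $\ba\subset\Sigma$ consist of $h\geq0$ points. Let $L$ be a flat Euclidean line bundle over $\Sigma\setminus\ba$, with monodromy $-1$ around each point of $\ba$; then $h$ is even. Consider the problem $\nabla^*\nabla f+Vf=\lambda pf$ for sections of $L$, with $V,p$ as in \eqref{eq:Vp}. A cell in $\Sigma\setminus\ba$ is now even if $L$ is trivial on it, and elementary if the image of its fundamental group in $\pi_1(\Sigma\setminus\ba)$ is trivial or cyclic. We define $N$ and $\nu$ as before.

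\begin{theorem}\label{t:surface}
If $2g+h>2$, then, for every $\Lambda\in\R$,
\begin{equation*}
\nu(\Lambda)\leq N(\Lambda)\leq4\nu(\Lambda)+2g-2+\frac h2 .
\end{equation*}
In particular, every Schr\"odinger operator on a closed oriented surface of genus $g\geq2$ satisfies $\LL_k\leq\lambda_{4k+2g-5}$ for all $k\geq1$.
\end{theorem}

The closest earlier work concerns the case in which $L$ is trivial and $\nu(\Lambda)=0$. The bound then reads $N(\Lambda)\leq2g-2$. It was proved by Otal and Rosas \cite{OR} for hyperbolic surfaces at the level $\Lambda=1/4$, and extended to all Riemannian metrics, at the level of the analytic systole, by Ballmann, Matthiesen and Mondal \cite{BMM}. Theorem \ref{t:surface} continues this bound to every energy and allows poles. As another special case, the Morse index of a closed oriented minimal surface of genus $g\geq2$ in a three-manifold lies between $\nu$ and $4\nu+2g-2$, where $\nu$ is the largest number of disjoint unstable even elementary domains.

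Our estimates are also related to the multiplicity bounds of \cite{Cheng,Nad,Sev,HHOO}. Those concern a single eigenspace, whereas here all the eigenvalues below a given level are counted together.

The proofs rely on the Borsuk-Ulam theorem. We divide the unit sphere of a space of test functions into symmetric pieces, on each of which a sign can be chosen in a locally constant and odd way. The number of pieces then bounds the dimension. For nodal domains of negative Euler characteristic, this scheme is due to Otal and Rosas, who built on an idea of S\'evennec \cite{Sev}. We replace their isotopies by convex cores, and a parity argument halves the contribution of the poles.

The main difficulty comes from annular and contractible nodal domains, which are excluded in \cite{OR,BMM} by the choice of the energy level. Such domains can appear, merge and enclose one another, and no unique continuation is available for test functions. We attach to each of them a continuum which varies continuously. In the contractible case we record the circumscribed disk of this continuum in the universal covering. The disks are then ordered lexicographically, as in the Fox-Neuwirth decomposition of configuration spaces \cite{FN}.

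We do not determine the best coefficient of $\nu$. The method uses the real structure in an essential way, so circulations which are not half-integers are not covered.

Section \ref{s:prel} contains the real formulation of \eqref{eq:P} and a covering lemma. In section \ref{s:top} we state a purely topological estimate, which is proved in sections \ref{s:nontrivial} and \ref{s:contractible}. The spectral results are deduced in section \ref{s:proofs}. The appendix lists the facts of hyperbolic geometry that we use.

\section{Preliminaries}\label{s:prel}

\subsection{A real formulation}\label{ss:real}
Let $S=\Hp/\Gamma$ be a complete, oriented hyperbolic surface of finite area, with covering map $\Pi:\Hp\to S$. Let $\sigma:\Gamma\to\{\pm1\}$ be a homomorphism. By a \emph{section} we mean a continuous function $f:\Hp\to\R$ such that
\begin{equation}\label{eq:equiv}
f\circ\gamma=\sigma(\gamma)f\quad\text{for all }\gamma\in\Gamma .
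\end{equation}
The function $|f|$ descends to $S$, and supports are always taken in $S$. Sections over a subset of $S$ are defined in the same way.

The \emph{group} of a connected open set $O\subset S$ is the image of $\pi_1(O)$ in $\Gamma$, defined up to conjugation. We call $O$ \emph{even} if $\sigma=1$ on its group, and \emph{elementary} if its group is trivial or cyclic. A puncture of $S$ is \emph{twisted} if $\sigma=-1$ on a small loop around it. Denoting by $h_\sigma$ the number of twisted punctures, we put
\begin{equation*}
\kappa=\max\Big\{0,\,-\chi(S)-\frac{h_\sigma}2\Big\}.
\end{equation*}

For problem \eqref{eq:P} we take $S=\R^2\setminus\ba$, with an auxiliary hyperbolic metric which plays no role in the energy. We let $\sigma(\gamma)$ be $-1$ raised to the sum of the winding numbers of $\gamma$ around the poles. The puncture at infinity is twisted exactly when $h$ is odd. Hence
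\begin{equation}\label{eq:kappa}
\kappa=h-1-\lceil h/2\rceil=\lfloor h/2\rfloor-1 .
\end{equation}
If $\Theta$ is a primitive of the pull-back of $A_\ba$ to $\Hp$, then $f=e^{-i\Theta}(u\circ\Pi)$ satisfies \eqref{eq:equiv}, and $|\nabla f|=|(i\nabla+A_\ba)u|$, with gradients taken in the Euclidean metric. The magnetic quadratic form is therefore the complexification of a real one. Consequently, $N(\Lambda)$ is the largest dimension of a space of real Lipschitz sections over $X\setminus\ba$, with compact support, on which
\begin{equation*}
q_\Lambda(f)=\int_\Omega\big(|\nabla f|^2+(V-\Lambda p)f^2\big)\,dx
\end{equation*}
is negative definite. We use the same symbol $q_\Lambda$ for ordinary functions on $X$. Notice that $q_\Lambda(|f|)=q_\Lambda(f)$.

\subsection{A covering lemma}
Let $\Sp$ be a sphere centered at the origin of a Euclidean space $E$. We say that a subset $Y=-Y$ of $\Sp$ is \emph{signed} if there is an odd map $Y\to\{\pm1\}$ which is locally constant in the relative topology of $Y$. The following form of the Borsuk-Ulam theorem is classical.

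\begin{lemma}\label{l:BU}
If $\Sp$ is the union of $d$ signed subsets, then $\dim E\leq d$.
\end{lemma}
\begin{proof}
Let $Y$ be a nonempty signed set, and let $Y_\pm$ be the preimages of $\pm1$. The function $\mathop{\rm dist}(\cdot,Y_-)-\mathop{\rm dist}(\cdot,Y_+)$ is continuous and odd on $\Sp$, and it has no zeros on $Y$. These functions are the components of a continuous odd map from $\Sp$ to $\R^{d'}\setminus\{0\}$, with $d'\leq d$. The Borsuk-Ulam theorem gives $\dim E\leq d'$.
\end{proof}

\section{A topological estimate}\label{s:top}

In this section and the next two, $S$, $\sigma$ and $\kappa$ are as at the beginning of subsection \ref{ss:real}, and all distances are hyperbolic.

\begin{theorem}\label{t:top}
Consider a family of nonempty compact connected subsets of $S$, called \emph{cores}, an integer $n\geq0$, and a finite-dimensional space $E$ of compactly supported sections. Assume that:
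\begin{itemize}
\item[\rm(H1)] there are no $n+1$ pairwise disjoint connected open sets, each of which is even, is elementary and contains a core;
\item[\rm(H2)] for every $f\in E\setminus\{0\}$ there is a core on which $|f|>0$.
\end{itemize}
If $S$ is not compact, or if $n=0$, then
\begin{equation*}
\dim E\leq\kappa+\max\{4n-1,\,0\}.
\end{equation*}
\end{theorem}

We start with a normalization. By (H2) and compactness, there is $c>0$ such that every $f$ in the unit sphere of $E$ satisfies $|f|>c$ on some core. This property, with $c/2$ in place of $c$, survives if a basis of $E$ is uniformly approximated by smooth compactly supported sections. After this approximation and a dilation, we obtain a sphere $\Sp\subset E$, a number $M>0$ and a compact set $T\subset S$ such that
\begin{equation}\label{eq:norm}
\begin{gathered}
\text{for every $f\in\Sp$, $|f|$ is $M$-Lipschitz, is supported in $T$,}\\
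\text{and is larger than $1$ on some core.}
\end{gathered}
\end{equation}

Let $f\in\Sp$. A \emph{peak} of $f$ is a component $K$ of $\{|f|\geq1\}\subset S$ which contains a core on which $|f|>1$. By \eqref{eq:norm}, $f$ has at least one peak. For $0<t\leq1$, we denote by $K^t$ the component of $\{|f|\geq t\}$ containing $K$. A decreasing intersection of compact connected sets is connected, so that
\begin{equation}\label{eq:Kt}
K^t=\bigcap_{0<s<t}K^s .
\end{equation}

A \emph{nodal domain} of $f$ is a component $D$ of $\{|f|>0\}\subset S$. It is \emph{tall} if it contains a peak. A \emph{lift} of $D$ is a component $U$ of $\Pi^{-1}(D)$, and the stabilizer $\Gamma_U$ of $U$ represents the group of $D$. Since $f$ has constant sign on $U$, every nodal domain is even.

\begin{lemma}\label{l:persist}
Let $K_1,\dots,K_r$ be distinct peaks of $f\in\Sp$, and let $C_i\subset K_i$ be cores on which $|f|>1$. For each $i$, let $U_i$ be a lift of the nodal domain containing $K_i$, and let $B_i\subset U_i$ be compact. Assume that the groups $\Gamma_{U_i}$ are finitely generated. Then the following holds for all $g\in\Sp$ close enough to $f$.
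\begin{enumerate}[\rm(i)]
\item Each $C_i$ is contained in a peak $K_i'$ of $g$, and the peaks $K_1',\dots,K_r'$ are distinct.
\item The nodal domain of $g$ containing $K_i'$ has a lift $U_i'$ with $B_i\subset U_i'$ and $\Gamma_{U_i}\subset\Gamma_{U_i'}$. The sign of $g$ on $U_i'$ is the sign of $f$ on $U_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $g$ is close to $f$, then $|g|>1$ on $C_i$, and this defines $K_i'$. By \eqref{eq:Kt}, there is $t<1$ such that $K_1^t,\dots,K_r^t$ are distinct. If $\|f-g\|_\infty<1-t$, then $K_i'$ is a connected subset of $\{|f|\geq t\}$. Hence $K_i'\subset K_i^t$, which proves (i).

Choose $x\in U_i$ with $\Pi(x)\in C_i$. Enlarge $B_i$ to a compact connected subset of $U_i$ containing $x$ and the images of $x$ under a finite set of generators of $\Gamma_{U_i}$. If $g$ is close to $f$, then $g$ has the sign of $f$ on $B_i$. Let $U_i'$ be the component of $\{g\neq0\}\subset\Hp$ containing $B_i$. For each generator $\gamma$ we have $\gamma x\in U_i'\cap\gamma U_i'$, and therefore $\gamma U_i'=U_i'$.
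\end{proof}

\section{Nodal domains with nontrivial group}\label{s:nontrivial}

\subsection{Non-elementary nodal domains}
Let $f\in\Sp$, and let $\mathcal U(f)$ be the set of all lifts of the tall non-elementary nodal domains of $f$. For $U\in\mathcal U(f)$, let $H_U$ be the interior of the convex hull of the limit set of $\Gamma_U$.

\begin{lemma}\label{l:hulls}
The sets $H_U$, with $U\in\mathcal U(f)$, are pairwise disjoint.
\end{lemma}
\begin{proof}
Assume that $H_U\cap H_{U'}\neq\emptyset$. Then there are two ideal triangles with overlapping interiors, whose vertices belong to the limit sets of $\Gamma_U$ and $\Gamma_{U'}$ respectively. These limit sets have no isolated points by (A1), so we may take the six vertices to be distinct. Then a side of the first triangle crosses a side of the second one. By (A1) again, there are hyperbolic elements $\gamma\in\Gamma_U$ and $\gamma'\in\Gamma_{U'}$ whose axes cross.

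Join a point $x\in U$ to $\gamma x$ by a path in $U$. The translates of this path by the powers of $\gamma$ form a curve in $U$ with the same ideal endpoints as the axis of $\gamma$. There is an analogous curve in $U'$. The endpoints of the two curves alternate on the circle at infinity, so the curves meet. Hence $U=U'$.
\end{proof}

Since $\gamma H_U=H_{\gamma U}$, Lemma \ref{l:hulls} shows that the surfaces $H_U/\Gamma_U$, one for each tall non-elementary nodal domain, are disjointly embedded in $S$. In particular they have finite area. By (A2), each $\Gamma_U$ is finitely generated, and the area of $H_U/\Gamma_U$ is a positive integer multiple of $2\pi$. There are therefore finitely many of these surfaces. We define the integer
\begin{equation*}
\alpha(f)=\frac1{2\pi}\sum_{U\in\,\mathcal U(f)/\Gamma}\mathop{\rm area}(H_U/\Gamma_U).
\end{equation*}

\begin{lemma}\label{l:parity}
For every $f\in\Sp$ we have $0\leq\alpha(f)\leq\kappa$.
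\end{lemma}
\begin{proof}
Assume that $\alpha(f)>0$. In each $H_U/\Gamma_U$ choose a compact subsurface which is a deformation retract of it, and let $F\subset S$ be the union of these subsurfaces. By (A2), $\alpha(f)=-\chi(F)$. If $F=S$, there are no punctures and $\alpha(f)=\kappa$.

Otherwise, let $G$ be a component of $S\setminus\mathop{\rm int}F$. Each boundary curve of $F$ represents a nontrivial element of some $\Gamma_U$. Hence $G$ is not a disk, and $\chi(G)\leq0$. Moreover, $\sigma=1$ on every boundary curve of $G$.

Let $j$ be the number of twisted punctures of $G$. The boundary curves of $G$ and the loops around its punctures add up to zero in $H_1(G;\mathbb Z)$, so $j$ is even. If $j\geq2$, then $\chi(G)\leq1-j\leq-j/2$, because $G$ has at least one boundary curve. Thus $\chi(G)\leq-j/2$ in all cases. Summing over $G$, we obtain
\begin{equation*}
-\chi(F)=-\chi(S)+\sum_G\chi(G)\leq-\chi(S)-\frac{h_\sigma}2 .\qedhere
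\end{equation*}
\end{proof}

\begin{proposition}\label{p:I}
For every integer $j\geq1$, the set $\{f\in\Sp:\alpha(f)=j\}$ is signed.
\end{proposition}
\begin{proof}
Define $s_f:\Hp\to\{-1,0,1\}$ as follows. On $H_U$, with $U\in\mathcal U(f)$, it equals the sign of $f$ on $U$; elsewhere it is zero. Then $s_{-f}=-s_f$, and the projection of $\{s_f\neq0\}$ to $S$ has area $2\pi\alpha(f)$.

Apply Lemma \ref{l:persist} with one peak in each tall non-elementary nodal domain of $f$. If $g$ is close to $f$, then for every $U\in\mathcal U(f)$ there is $U'\in\mathcal U(g)$, with the same sign, such that $\Gamma_U\subset\Gamma_{U'}$. Hence $H_U\subset H_{U'}$, and $s_g=s_f$ on $\{s_f\neq0\}$. If in addition $\alpha(g)=\alpha(f)$, it follows that $s_g=s_f$ almost everywhere.

Fix a sequence of disks forming a basis of the topology of $\Hp$. Take the first disk on which $s_f$ agrees almost everywhere with a nonzero constant, and assign this constant to $f$. The resulting map is odd and locally constant on $\{\alpha=j\}$.
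\end{proof}

\subsection{Annular nodal domains}
Let $\Sp_0=\{f\in\Sp:\alpha(f)=0\}$. If $f\in\Sp_0$, all its tall nodal domains are elementary. Each peak of $f$ contains a component of $\{|f|>1\}$ which contains a core. These components are pairwise disjoint, even and elementary, so (H1) yields
\begin{equation}\label{eq:npeaks}
\text{every $f\in\Sp_0$ has at most $n$ peaks.}
\end{equation}
We call a nodal domain \emph{annular} if its group is infinite cyclic. For $f\in\Sp_0$, let $\rho(f)\in\{0,\dots,n\}$ be the number of peaks of $f$ contained in annular nodal domains.

\begin{proposition}\label{p:II}
For every integer $r\geq1$, the set $\{f\in\Sp_0:\rho(f)=r\}$ is signed.
\end{proposition}
\begin{proof}
Let $Z_1,Z_2,\dots$ represent the conjugacy classes of maximal cyclic subgroups of $\Gamma$. For each $j$, fix one of the two ends of the annulus $\Hp/Z_j$.

An annular nodal domain contains a loop which is not contractible in $S$, and therefore also a simple loop with this property. By (A3), its group is a maximal cyclic subgroup. So there are exactly one index $j$ and, by (A3) again, exactly one lift $U$ such that $\Gamma_U=Z_j$. Let $\mathcal A_j(f)$ be the finite set of the lifts with stabilizer $Z_j$ of the tall nodal domains of $f$.

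The images in $\Hp/Z_j$ of the elements of $\mathcal A_j(f)$ are pairwise disjoint, open and connected. Each of them contains a simple loop separating the two ends. They are therefore linearly ordered, starting from the fixed end, and the order can be read from any choice of such loops. We take the least $j$ with $\mathcal A_j(f)\neq\emptyset$, and we assign to $f$ its sign on the first element of $\mathcal A_j(f)$. This map is odd.

To see that it is locally constant, apply Lemma \ref{l:persist} to the $r$ peaks counted by $\rho(f)$. We use the lifts $U\in\mathcal A_j(f)$ chosen above and, for each $U$, a compact subset projecting onto a separating loop in $\Hp/Z_j$. Let $g\in\Sp_0$ be close to $f$, with $\rho(g)=r$. To each $U\in\mathcal A_j(f)$ there corresponds a lift $U'$ of a tall nodal domain of $g$, with $Z_j\subset\Gamma_{U'}$. Since $g\in\Sp_0$ and $Z_j$ is maximal, we have $U'\in\mathcal A_j(g)$.

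The $r$ peaks $K_i'$ are distinct and lie in annular nodal domains, so they are all the peaks counted by $\rho(g)$. Thus $U\mapsto U'$ maps $\mathcal A_j(f)$ onto $\mathcal A_j(g)$, for every $j$. This map preserves signs. It is nondecreasing, because the image of $U'$ in $\Hp/Z_j$ contains the loop chosen for $U$. Hence it sends the first element to the first element, and $f$ and $g$ receive the same sign.
\end{proof}

\section{Contractible nodal domains}\label{s:contractible}

It remains to consider
\begin{equation*}
\Sp_{00}=\{f\in\Sp_0:\rho(f)=0\}.
\end{equation*}
For $f\in\Sp_{00}$, the map $\Pi$ is a homeomorphism from each lift of a tall nodal domain onto that nodal domain.

\subsection{A continuum attached to a peak}
The sets $K^t$ are not continuous in $f$, since a large portion may become attached to them through a neck of height exactly $t$. We remove these jumps by penalizing the length of paths. For a peak $K$ of $f\in\Sp$, let
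\begin{equation*}
\phi_K(x)=\sup\{t\in(0,1]:x\in K^t\},\qquad x\in S,
\end{equation*}
with $\sup\emptyset=0$. By \eqref{eq:Kt}, $\{\phi_K\geq t\}=K^t$ for $0<t\leq1$. If $x\in K^t$, then a minimizing geodesic from $x$ to $y$ stays in $\{|f|\geq t-Md(x,y)\}$. Hence $\phi_K$ is $M$-Lipschitz.

If a peak $K'$ of $g\in\Sp$ meets $K$ and $\varepsilon=\|f-g\|_\infty$, then $K^t\subset(K')^{t-\varepsilon}$ for $t>\varepsilon$, and symmetrically. Therefore
\begin{equation}\label{eq:phi}
\|\phi_K-\phi_{K'}\|_\infty\leq\|f-g\|_\infty .
\end{equation}

Cover $T$ by $N_0$ open balls of radius $r_0=1/(10M)$, and fix $\delta=1/(20r_0N_0)$. We define
\begin{equation}\label{eq:u}
u_K(x)=\sup_\omega\Big(\phi_K(\omega(0))+\min_\omega\phi_K-\delta\mathop{\rm length}(\omega)\Big),
\end{equation}
where $\omega:[0,1]\to S$ ranges over the Lipschitz paths with $\omega(1)=x$, constant paths included. Finally, we put
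\begin{equation*}
Q_K=\{x\in S:u_K(x)\geq3/2\}.
\end{equation*}

\begin{lemma}\label{l:continuum}
The set $Q_K$ is compact and connected, has nonempty interior, and satisfies $K^{3/4}\subset Q_K\subset K^{1/2}$. If $g_m\to f$ in $\Sp$ and $K_m$ is a peak of $g_m$ meeting $K$, then $Q_{K_m}\to Q_K$ in the Hausdorff distance.
\end{lemma}
\begin{proof}
Prolonging paths by geodesic segments shows that $u_K$ is $(M+\delta)$-Lipschitz. Since $u_K\leq1+\phi_K$, the set $Q_K$ is a closed subset of $K^{1/2}$, and so it is compact.

Let $x\in K^{3/4}$. As $K^{3/4}$ is connected, a point of $K$ can be joined to $x$ by a chain of distinct balls of the cover, in which consecutive balls share a point of $K^{3/4}$. This gives a path from $K$ to $x$ formed by at most $N_0$ geodesic segments, each of length at most $2r_0$ and with endpoints in $K^{3/4}$. Along it we have $\phi_K\geq3/4-Mr_0$. Hence
\begin{equation}\label{eq:inner}
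u_K\geq1+\frac34-\frac1{10}-\frac1{10}>\frac32\quad\text{on }K^{3/4}.
\end{equation}

Now let $x\in Q_K$. The paths of a maximizing sequence in \eqref{eq:u} have bounded length, so the supremum is attained at some path $\omega$. We have $2\phi_K(\omega(0))\geq u_K(x)\geq3/2$, that is, $\omega(0)\in K^{3/4}$. Removing from $\omega$ a final portion of length $s$ increases the quantity in \eqref{eq:u} by at least $\delta s$. It follows that $\omega$ is contained in $Q_K$, and so $Q_K$ is connected.

The same observation shows that $x$ is a limit of points at which $u_K>3/2$, provided $\omega$ has positive length. If $\omega$ is constant, then $u_K(x)>3/2$ by \eqref{eq:inner}. Thus
\begin{equation}\label{eq:closure}
Q_K=\overline{\{u_K>3/2\}}.
\end{equation}

Let $\varepsilon_m=\|f-g_m\|_\infty$. By \eqref{eq:phi} we have $\|u_K-u_{K_m}\|_\infty\leq2\varepsilon_m$, whence
\begin{equation*}
\{u_K\geq3/2+2\varepsilon_m\}\subset Q_{K_m}\subset\{u_K\geq3/2-2\varepsilon_m\}.
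\end{equation*}
The sets on the left converge to $Q_K$ by \eqref{eq:closure}, and those on the right converge to $Q_K$ by compactness.
\end{proof}

\subsection{Circumscribed disks}
The \emph{circumscribed disk} of a nonempty compact subset of $\Hp$ is the closed disk of least radius containing it; see (A4).

\begin{lemma}\label{l:circum}
Two compact connected subsets of $\Hp$ with the same circumscribed disk have a common point.
\end{lemma}
\begin{proof}
We may assume that the disk has positive radius. Suppose that the two sets are disjoint, and let $P_1,P_2$ be their intersections with the boundary circle. These are disjoint, compact and nonempty.

The two sets have disjoint, connected, relatively open neighborhoods in the closed disk. By the Jordan curve theorem, no two points of $P_1$ alternate on the circle with two points of $P_2$. Hence $P_1$ and $P_2$ are contained in two disjoint closed arcs, and their convex hulls are disjoint. This contradicts (A4), according to which both hulls contain the center.
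\end{proof}

Let $f\in\Sp_{00}$ and let $K$ be a peak of $f$. Each component $\widetilde Q$ of $\Pi^{-1}(Q_K)$ is a compact connected copy of $Q_K$, on which $f$ has constant sign. Let $\mathcal P(f)\subset\Hp\times(0,\infty)$ be the set of the pairs $(z,R)$ formed by the center and the radius of the circumscribed disk of $\widetilde Q$, as $K$ and $\widetilde Q$ vary. Let $e_f(z,R)$ be the sign of $f$ on $\widetilde Q$.

\begin{lemma}\label{l:points}
For $f\in\Sp_{00}$ the following properties hold.
\begin{enumerate}[\rm(i)]
\item The set $\mathcal P(f)=\mathcal P(-f)$ is nonempty and is the union of at most $n$ orbits of $\Gamma$. The function $e_f$ is well defined on it, and $e_{-f}=-e_f$.
\item If $(z,R)\in\mathcal P(f)$ and $g_m\to f$ in $\Sp_{00}$, then for large $m$ there are $(z_m,R_m)\in\mathcal P(g_m)$ such that $(z_m,R_m)\to(z,R)$ and $e_{g_m}(z_m,R_m)=e_f(z,R)$.
\end{enumerate}
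\end{lemma}
\begin{proof}
By Lemma \ref{l:circum}, two sets $\widetilde Q$ giving the same pair intersect, so $f$ has the same sign on both. Together with \eqref{eq:npeaks}, this proves (i).

Let $(z,R)$ come from $K$ and $\widetilde Q$, and let $U\supset\widetilde Q$ be the corresponding lift of a nodal domain. Lemma \ref{l:persist} provides peaks $K_m$ of $g_m$ meeting $K$. By \eqref{eq:phi}, $Q_{K_m}\subset K^{1/4}$ for large $m$. Since $\Pi$ is a homeomorphism from $U$ onto its image, Lemma \ref{l:continuum} shows that the copies of $Q_{K_m}$ contained in $U$ converge to $\widetilde Q$. Their circumscribed disks converge by (A4). Finally, for large $m$ the sections $g_m$ and $f$ have the same sign on $U\cap\Pi^{-1}(K^{1/4})$.
\end{proof}

\subsection{Ordering the disks}
\begin{proposition}\label{p:III}
If $S$ is not compact and $n\geq1$, then $\Sp_{00}$ is the union of $3n-1$ signed sets.
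\end{proposition}
\begin{proof}
By (A5), $\Gamma$ has a fundamental ideal polygon with finitely many sides. Identify this polygon homeomorphically, sides included, with the closed half-plane $\{(\zeta,\xi):\xi\geq0\}$ minus finitely many boundary points. Keep only one side out of each identified pair. Then every $x\in S$ has a unique representative $\tilde x$ in the polygon, with coordinates $(\zeta(x),\xi(x))$. The function $\xi$ is continuous on $S$. The map $x\mapsto\tilde x$, and hence $\zeta$, is continuous on each of the two sets $\{\xi>0\}$ and $\{\xi=0\}$ separately.

To each orbit in $\mathcal P(f)$, with representative $(\tilde x,R)$, we associate the triple $(R,\xi(x),\zeta(x))$. Distinct orbits have distinct triples. Let
\begin{align*}
\ell_1(f)&=\text{the number of distinct values of }R,\\
\ell_2(f)&=\text{the number of distinct pairs $(R,\xi)$ with }\xi>0,\\
\ell_3(f)&=\text{the number of triples}.
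\end{align*}
The function $\ell=\ell_1+\ell_2+\ell_3$ is even and takes values in $\{2,\dots,3n\}$. We claim that each of its level sets is signed. We assign to $f$ the value $e_f(\tilde x,R)$ at the lexicographically first triple. This is an odd map.

Suppose that $g_m\to f$ in $\Sp_{00}$, with $\ell(g_m)=\ell(f)$. Lemma \ref{l:points}(ii) associates to each orbit of $f$ an orbit of $g_m$, in such a way that the values of $R$, $x$ and $\xi$ converge. For large $m$, distinct values remain distinct and positive values of $\xi$ remain positive. Hence $\ell_i(g_m)\geq\ell_i(f)$ for $i=1,2,3$, and all three inequalities must be equalities. This has the following consequences for large $m$.
\begin{itemize}
\item By the equality for $\ell_3$, the correspondence between orbits is a bijection.
\item By the equality for $\ell_1$, orbits with the same $R$ correspond to orbits with the same $R$.
\item By the equality for $\ell_2$, orbits with the same pair $(R,\xi)$, where $\xi>0$, correspond to orbits with the same pair. Moreover, orbits with $\xi=0$ correspond to orbits with $\xi=0$, since a small positive value of $\xi$ would produce an additional pair.
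\end{itemize}
By the last property, the representatives $\tilde x$ and the coordinates $\zeta$ converge as well. The lexicographic order is therefore preserved for large $m$. By Lemma \ref{l:points}(ii), so is the value of the sign at the first triple. This proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:top}]
By Lemma \ref{l:parity} and Proposition \ref{p:I}, the set $\Sp\setminus\Sp_0$ is the union of $\kappa$ signed sets. If $n=0$, then $\Sp_0$ is empty by \eqref{eq:norm} and \eqref{eq:npeaks}. If $n\geq1$, then $\Sp_0\setminus\Sp_{00}$ is the union of $n$ signed sets by Proposition \ref{p:II}, and $\Sp_{00}$ is the union of $3n-1$ signed sets by Proposition \ref{p:III}. The conclusion follows from Lemma \ref{l:BU}.
\end{proof}

\section{Proofs of the spectral estimates}\label{s:proofs}

\subsection{Planar domains}
\begin{proof}[Proof of Theorem \ref{t:count}]
On an even cell there is a section with values $\pm1$. Multiplying by it turns a test function supported in the cell into a section with the same value of $q_\Lambda$. Hence $r$ disjoint even binding cells produce an $r$-dimensional space on which $q_\Lambda$ is negative definite. This proves that $\nu(\Lambda)\leq N(\Lambda)$.

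For the upper bound we apply Theorem \ref{t:top} on $S=\R^2\setminus\ba$, with $n=\nu(\Lambda)$. As cores we take the compact connected subsets of $X\setminus\ba$ which contain the support of a Lipschitz function $v:X\to\R$ with $q_\Lambda(v)<0$. If an even, elementary, connected open set $O\subset S$ contains a core, then the component of $O\cap X$ containing that core is an even, elementary, binding cell. So (H1) holds.

Let $E$ be a finite-dimensional space of compactly supported Lipschitz sections over $X\setminus\ba$ on which $q_\Lambda$ is negative definite. Extend a basis of $E$ to compactly supported continuous sections over $S$. In the Dirichlet case we extend by zero. In the Neumann case we use Tietze's theorem and a partition of unity.

Let $f\in E\setminus\{0\}$. As $t\to0^+$,
\begin{equation*}
q_\Lambda\big((|f|-t)^+\big)\to q_\Lambda(|f|)=q_\Lambda(f)<0 .
\end{equation*}
Fix $t>0$ such that the left-hand side is negative. It is the sum of the numbers $q_\Lambda\big((|f|-t)^+\mathbf 1_W\big)$ over the components $W$ of $\{x\in X:|f(x)|>t\}$, so one of these numbers is negative. The corresponding function is Lipschitz on $X$; in the Neumann case we use here that $\Omega$ is Lipschitz. Thus $\overline W$ is a core, and $|f|\geq t$ on it. This proves (H2). The estimate now follows from Theorem \ref{t:top} and \eqref{eq:kappa}.
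\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If $\Lambda>\LL_k^\ba$, there are $k$ disjoint even binding cells. The first paragraph of the previous proof gives $N(\Lambda)\geq k$. Hence $\lambda_k^\ba\leq\LL_k^\ba$.

Now let $\Lambda=\LL_k^\ba$. There are no $k$ disjoint even cells with energy smaller than $\Lambda$, so $\nu(\Lambda)\leq k-1$. Since $k\geq2$, Theorem \ref{t:count} yields $N(\Lambda)\leq4k-6+\lfloor h/2\rfloor$. This means that $\lambda^\ba_{4k-5+\lfloor h/2\rfloor}\geq\Lambda$.
\end{proof}

\subsection{Closed surfaces}
\begin{proof}[Proof of Theorem \ref{t:surface}]
The lower bound and the verification of (H1) and (H2) are the same as in the proof of Theorem \ref{t:count}, with $X=\Sigma$ and with $\sigma$ the monodromy of $L$.

If $h>0$, or if $\nu(\Lambda)=0$, we apply Theorem \ref{t:top} on $S=\Sigma\setminus\ba$. Here $\kappa=2g-2+h/2$, and the estimate follows.

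If $h=0$ and $\nu(\Lambda)\geq1$, we take $S=\Sigma\setminus\{x_0\}$ for some point $x_0$. A point has zero capacity. After multiplication by a logarithmic cut-off, we may therefore assume that all the sections in a given finite-dimensional negative space vanish near $x_0$. A set which is even and elementary in $S$ is also even and elementary in $\Sigma$, so (H1) holds with $n=\nu(\Lambda)$. The new puncture is not twisted, so $\kappa=2g-1$. Theorem \ref{t:top} gives $N(\Lambda)\leq2g-1+4\nu(\Lambda)-1$, as required.

The last assertion follows by taking $L$ trivial and $\Lambda=\LL_k$, so that $\nu(\Lambda)\leq k-1$.
\end{proof}

\subsection{Sharpness}
\begin{proof}[Proof of Proposition \ref{p:sharp}]
We take for $\Omega$ a union of smooth domains with disjoint closures, of two types.

The unit sphere has nine eigenvalues not exceeding $6$. The spherical cap with first Dirichlet eigenvalue $6$ has area $2\pi(1-1/\sqrt3)>4\pi/5$. We can therefore fix $\Lambda>6$ below the first eigenvalue of the cap of area $4\pi/5$. By the Faber-Krahn inequality on the sphere, there are no five disjoint spherical domains with first eigenvalue smaller than $\Lambda$.

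A large planar disk centered at the origin, with the weight $p=4(1+|x|^2)^{-2}$, is conformally equivalent to the complement of a small cap. Since a point has zero capacity, it has at least nine Dirichlet eigenvalues below $\Lambda$. We take $j$ translates of this weighted disk, away from the poles. Each of them contributes at least $9$ to $N(\Lambda)$ and at most $4$ to $\nu(\Lambda)$.

Next let $m=\lfloor h/2\rfloor-1$. Group $2m+2$ poles into pairs $\mathbf b_0,\dots,\mathbf b_m$, and place the remaining pole, if any, far away. Choose domains $P_1,\dots,P_m$, each with exactly two holes, as follows. The holes of $P_1$ contain $\mathbf b_0$ and $\mathbf b_1$ respectively. For $i\geq2$, one hole of $P_i$ contains $P_{i-1}$ together with its holes, and the other contains $\mathbf b_i$. Each $P_i$ is even, and its group is free of rank two.

Let $\mu_i$ be the first eigenvalue of the Dirichlet Laplacian on $P_i$, and let $\mu_i'$ be the infimum of the same quantity over the elementary cells contained in $P_i$. We claim that $\mu_i'>\mu_i$. Otherwise, there are nonnegative test functions $v_l$, supported in elementary cells $U_l\subset P_i$, which converge in $H_0^1(P_i)$ to the positive ground state $v$. Let $G\subset P_i$ be a connected polygonal graph carrying the fundamental group of $P_i$. By Fubini's theorem, along a subsequence and for almost every small $y\in\R^2$, we have $v_l\to v$ in $H^1$ of each edge of $G+y$, and hence uniformly on $G+y$. So $G+y\subset U_l$ for large $l$, which is impossible because $U_l$ is elementary.

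We choose $p$ to be constant on $P_i$, with $\mu_i/p<\Lambda<\mu_i'/p$. Then $P_i$ contributes at least $1$ to $N(\Lambda)$ and nothing to $\nu(\Lambda)$. Adding all the contributions completes the proof.
\end{proof}

\appendix
\section{}

We recall here the standard facts used above. Throughout, $\Gamma$ is a torsion-free discrete group of orientation-preserving isometries of $\Hp$, and $S=\Hp/\Gamma$. For (A1), (A2), (A3) and (A5) we refer to \cite{Beardon} and \cite[Chapter 1]{FM}.

\begin{itemize}
\item[(A1)] If a subgroup $\Gamma'\subset\Gamma$ is neither trivial nor cyclic, its limit set $\mathcal L$ has no isolated points. The pairs of fixed points of the hyperbolic elements of $\Gamma'$ are dense in $\mathcal L\times\mathcal L$.

\item[(A2)] For such a subgroup, let $H$ be the interior of the convex hull of $\mathcal L$. Then $H/\Gamma'$ has finite area if and only if $\Gamma'$ is finitely generated. In that case $H/\Gamma'$ is a surface of finite type and negative Euler characteristic, and its area is $-2\pi\chi(H/\Gamma')$.

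\item[(A3)] A non-contractible simple loop in $S$ represents a generator of a maximal cyclic subgroup of $\Gamma$. Such a subgroup is its own normalizer, and the quotient of $\Hp$ by it is an open annulus.

\item[(A4)] A nonempty compact set $B\subset\Hp$ is contained in a unique closed disk of least radius \cite[Proposition II.2.7]{BH}. By uniqueness, the center and the radius depend continuously on $B$ in the Hausdorff distance. The center belongs to the convex hull of the points of $B$ on the boundary circle: otherwise, moving it slightly towards this hull would decrease the radius.

\item[(A5)] If $S$ has finite area and is not compact, it can be cut along finitely many disjoint geodesics, joining punctures, into a single ideal polygon.
\end{itemize}

\end{document}
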